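\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\braket}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\BR}{\underline{R}}
\newcommand{\degen}{\trianglelefteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Rectangular Matrix Multiplication\\ using Powers of a Four-Term Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Gall and Urrutia proved that the dual exponent of matrix multiplication satisfies
$\alpha\ge 0.31389$. Their proof applies the laser method three times to the fourth power of the
Coppersmith--Winograd tensor and ends with a numerical optimization. We give a short proof, valid
over every field, of the stronger bound $\alpha\ge\log_{27}4=0.4206\ldots$. It starts from a tensor of
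Strassen that has four terms and border rank three, keeps the part of a tensor power that corresponds
to the largest term in the expansion of $(2+1)^N$, and applies the separation technique of OpenAI once.
With other parameters the same construction matches or improves every entry in the table of
rectangular exponents of Le Gall and Urrutia.

The bound $\alpha\ge 1/2$ is now known by a longer argument, so the contribution here is the
simplicity of the proof and not the value of the constant.
\end{abstract}

\section{Introduction}

\subsection{Background}
Fix a field $\F$. For $k\ge0$, let $\omega(k)$ be the infimum of the numbers $\gamma$ such that
$O(n^\gamma)$ arithmetic operations suffice to multiply an $n\times\ceil{n^k}$ matrix by an
$\ceil{n^k}\times n$ matrix. This function is nondecreasing, and it is at least $2$ because of the size
of the output. The \emph{dual exponent} is
\[
\alpha=\sup\{k\mid\omega(k)=2\}.
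\]

Coppersmith proved $\alpha>0.172$ in \cite{Cop82} and $\alpha>0.29462$ in \cite{Cop97}. The second
bound comes from the laser method applied to the Coppersmith--Winograd tensor. The square of that
tensor gave $0.30298$ (Le Gall \cite{LG12}), its fourth power gave $0.31389$ (Le Gall and Urrutia
\cite{LGU18}), and a refined laser method gave $0.321334$ (Vassilevska Williams, Xu, Xu and Zhou
\cite{VXXZ24}).

In 2026, OpenAI \cite{OAI-a,OAI-b} found a way to separate tensors that overlap in only one of their
three sets of variables. In characteristic zero this led to $\alpha>0.465$ and to $\omega(1)\le 9/4$.
Uzna\'nski \cite{Uzn26} extended the proof of the latter bound to obtain $\alpha\ge1/2$, and Amanov,
van den Berg and Zuiddam \cite{ABZ26} gave a streamlined version over every field. Besides separation,
this route uses two more families of degenerations, called concavity and tripling in \cite{ABZ26}.
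It turns them into inequalities on the points of Strassen's asymptotic spectrum, and then analyzes
those inequalities for polynomial products of growing degree. According to
\cite[Section~1.4]{DLSW26}, Filmus has recovered the rectangular bounds using tensor values in place
of spectral points.

\subsection{Our results}
We show that one separation, applied to powers of a very small tensor, already gives the main theorem
of Le Gall and Urrutia \cite[Theorem~1.1]{LGU18}.

\begin{theorem}\label{th:main}
Over every field, $\omega(k)=2$ for $0\le k\le\log_{27}4$. In particular, for every $\epsilon>0$,
multiplying an $n\times\ceil{n^{0.31389}}$ matrix by an $\ceil{n^{0.31389}}\times n$ matrix takes
$O(n^{2+\epsilon})$ arithmetic operations.
\end{theorem}

The second sentence follows from the first because $\log_{27}4>\log_{27}3=1/3$. The proof uses no
hashing, progression-free sets or numerical search. It also uses no spectral points, tensor values,
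concavity or tripling. The only facts quoted without proof are the textbook properties of border rank
listed in Section~\ref{sub:tensors}.

Le Gall and Urrutia also tabulate bounds on $\omega(k)$ for $k\le5$ \cite[Table~3]{LGU18}.
Section~\ref{sub:other} derives all of them from the same construction. Their intermediate inequality
\cite[Theorem~6.1]{LGU18}, which concerns the parameters of their laser analysis, is neither needed nor
reproved.

\subsection{Overview of our approach}

\paragraph{The construction.}
The tensor
\[
(x_1y_0+x_0y_1)z_1+(x_2y_0+x_0y_2)z_2
\]
has border rank at most $3$. Its $3b$-th power therefore costs at most $27^b$. This power contains
$M=\binom{3b}{b}$ outer products of size $4^b\times 2^b$, which overlap only in their $z$ variables
(Section~\ref{sec:first}). Paying a further factor $2M$ turns them into $M$ independent matrix
products, each with dimensions $4^b$, $M$ and $2^b$ (Section~\ref{sec:second}). The cost per product is
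thus $2\cdot27^b$. The largest matrix in each product has $4^bM$ entries, and this number is the largest
term in the expansion of $(2+1)^{3b}=27^b$. So the cost is almost linear in the size of that matrix,
which is exactly what a bound on $\alpha$ requires (Section~\ref{sec:full}).

\paragraph{Relation to earlier work.}
The tools are all borrowed. The tensor and its border rank identity are due to Strassen \cite{Str87}.
Separation is due to OpenAI \cite[Proposition~3.1]{OAI-b}. Its form based on polynomial multiplication
appears in \cite{Lu26,ABZ26,Li26,DLSW26}, and our weights are those of \cite{DLSW26} up to indexing.
Proposition~\ref{prop:cancel} is the easiest case of Sch\"onhage's asymptotic sum inequality
\cite{Sch81}. Bounding $\alpha$ by choosing a dominant binomial term and then symmetrizing goes back to
Coppersmith \cite{Cop82}.

The closest earlier arguments are in \cite{ABZ26,Li26,DLSW26}, where separation is applied to
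Strassen's tensor as a first example, giving the square bound $\omega(1)<2.322$. In particular, the
example in \cite[Section~2]{Li26} is essentially the balanced case $a=b$ of the construction below, and
\cite[Section~3]{DLSW26} states separation for arbitrary multinomial terms. What we add is the observation
that an unbalanced term for Strassen's tensor loses nothing in the exponent, and that this alone
is enough for the results of \cite{LGU18}. We have not seen this consequence stated before.

\section{Preliminaries}

\subsection{Tensors and border rank}\label{sub:tensors}
Write $[n]=\{1,\dots,n\}$. A \emph{tensor} is a trilinear form over $\F$ in three sets of variables
$x$, $y$ and $z$. We identify tensors that differ only by a renaming within each set. Put
\[
\braket{c}=\sum_{i\in[c]}x_iy_iz_i,
\qquad
\braket{m,n,p}=\sum_{u\in[m]}\sum_{j\in[n]}\sum_{v\in[p]}x_{u,j}\,y_{j,v}\,z_{u,v}.
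\]
The tensor product multiplies coefficients and concatenates indices. Thus
$\braket{m,n,p}\otimes\braket{m',n',p'}=\braket{mm',nn',pp'}$, and $c\cdot t=\braket{c}\otimes t$ is the
sum of $c$ copies of $t$ on disjoint variables.

Let $\lambda$ be an indeterminate. We write $t'\degen t$, and call $t'$ a \emph{degeneration} of $t$, if
linear substitutions with coefficients in $\F(\lambda)$, one for each set of variables, turn $t$ into
$t'+O(\lambda)$. Here $O(\lambda)$ stands for a form whose coefficients are rational functions vanishing
at $\lambda=0$. Clearing denominators gives the usual definition with polynomials. Setting variables to
zero is a special case. The \emph{border rank} $\BR(t)$ is the least $r$ with $t\degen\braket{r}$.

We use the following standard facts; see \cite{Bin80}, \cite[Chapter~15]{BCS97} and \cite{LR83}.
\begin{itemize}
\item Degeneration is transitive and compatible with tensor products. Hence $\BR$ is monotone under
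$\degen$, and $\BR(t\otimes t')\le\BR(t)\BR(t')$.
\item Permuting $m,n,p$ does not change $\BR(c\cdot\braket{m,n,p})$, since this only exchanges the roles
of the three sets of variables.
\item If $\BR(\braket{n,\ceil{n^k},n})=O(n^\gamma)$, then $\omega(k)\le\gamma$.
\end{itemize}

The next statement says that only the cost per copy matters.

\begin{proposition}\label{prop:cancel}
Let $c,\rho,p\ge1$ and $m\ge2$ be integers with $\BR(c\cdot\braket{m,p,m})\le c\rho$. Then
$m^{\omega(k)}\le\rho$ for every $k\ge0$ such that $m^k\le p$.
\end{proposition}
\begin{proof}
With $t=\braket{m,p,m}$, the hypothesis reads
$\braket{c}\otimes t\degen\braket{c}\otimes\braket{\rho}$. Applying it to one factor $t$ at a time gives
$\braket{c}\otimes t^{\otimes j}\degen\braket{c}\otimes\braket{\rho^j}$ for all $j$. Hence
$\BR(\braket{m^j,p^j,m^j})\le c\rho^j$. For $j=\ceil{\log_m n}$ we have $n\le m^j$ and
$\ceil{n^k}\le p^j$, so $\BR(\braket{n,\ceil{n^k},n})\le c\rho\cdot n^{\log_m\rho}$.
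\end{proof}

\subsection{Strassen's tensor and polynomial multiplication}
For an integer $q\ge2$, Strassen's tensor is
\[
S_q=\sum_{i\in[q]}(x_iy_0+x_0y_i)z_i .
\]
Only $q=2$ is needed for Theorem~\ref{th:main}. We have $\BR(S_q)\le q+1$, because
\[
\frac1\lambda\sum_{i\in[q]}(x_0+\lambda x_i)(y_0+\lambda y_i)z_i
-\frac1\lambda\,x_0y_0\sum_{i\in[q]}z_i=S_q+O(\lambda).
\]

For an integer $M\ge1$, the polynomial multiplication tensor is
\[
P_M=\sum_{i,j\in[M]}x_{i+j}\,y_j\,z_i .
\]
The coefficients of its $x$ variables are the coefficients of the product of
$Y(\xi)=\sum_jy_j\xi^{j-1}$ and $Z(\xi)=\sum_iz_i\xi^{i-1}$, which has degree less than $2M$. Choose $2M$
distinct points $\theta$ in the infinite field $\F(\lambda)$. By interpolation, each coefficient is an
$\F(\lambda)$-linear combination of the $2M$ products $Y(\theta)Z(\theta)$. Hence $\BR(P_M)\le2M$ over
every field.

\section{First extraction}\label{sec:first}
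Let $a$ and $b$ be positive integers, and put $N=a+b$ and $M=\binom Na$.

A term of $S_q^{\otimes N}$ is specified by a word $w\in[q]^N$ and the set $A\subseteq[N]$ of factors in
which $x_iy_0z_i$ is chosen rather than $x_0y_iz_i$. Its $z$ variable is $z_w$. The index of its $x$
variable is $w$ with the letters outside $A$ replaced by $0$. The index of its $y$ variable is $w$ with
the letters in $A$ replaced by $0$. Each of these last two indices determines $A$.

Set to zero every $x$ variable whose index does not have exactly $a$ nonzero letters. This leaves the
terms with $|A|=a$. List the sets of this size as $A_1,\dots,A_M$, in any order. For $u\in[q]^a$ and
$v\in[q]^b$, let $\sigma_s(u,v)$ be the word that has $u$ in the positions of $A_s$ and $v$ in the other
positions. In the term with $A=A_s$ and $w=\sigma_s(u,v)$, the $x$ index records exactly the pair $(s,u)$
and the $y$ index records exactly the pair $(s,v)$. Renaming the variables accordingly, we have proved
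the following.

\begin{proposition}\label{prop:first}
There are bijections $\sigma_1,\dots,\sigma_M\colon[q]^a\times[q]^b\to[q]^N$ such that the tensor
\[
T=\sum_{s\in[M]}\ \sum_{u\in[q]^a}\ \sum_{v\in[q]^b}x_{s,u}\,y_{s,v}\,z_{\sigma_s(u,v)}
\]
has border rank at most $(q+1)^N$.
\end{proposition}

\section{Second extraction}\label{sec:second}
The $M$ blocks of $T$ use the same $z$ variables, each in its own arrangement. To give each block its
own copy of them, consider
\[
T\otimes P_M=\sum_{s,i,j\in[M]}\ \sum_{u,v}x_{s,u,i+j}\;y_{s,v,j}\;z_{\sigma_s(u,v),i}
\]
and rescale its variables by
\[
x_{s,u,\ell}\mapsto\lambda^{s^2-2s\ell}\,x_{s,u,\ell},\qquad
y_{s,v,j}\mapsto\lambda^{2sj}\,y_{s,v,j},\qquad
z_{w,i}\mapsto\lambda^{i^2}\,z_{w,i}.
\]
Each exponent depends only on the index of the variable being rescaled. The term indexed by
$(s,i,j,u,v)$ is multiplied by $\lambda$ to the power
\[
s^2-2s(i+j)+2sj+i^2=(s-i)^2 .
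\]
So $T\otimes P_M$ degenerates to the sum of its terms with $i=s$, namely
\[
\sum_{s\in[M]}\Bigl(\ \sum_{u\in[q]^a}\ \sum_{j\in[M]}\ \sum_{v\in[q]^b}
x_{s,u,s+j}\;y_{s,v,j}\;z_{\sigma_s(u,v),s}\Bigr).
\]
Every variable now determines $s$, so the $M$ inner sums use disjoint variables. For a fixed $s$, the
$x$, $y$ and $z$ variables that occur are in bijection with the pairs $(u,j)$, $(j,v)$ and $(u,v)$
respectively; for $z$ this holds because $\sigma_s$ is a bijection. Each inner sum is therefore a copy
of $\braket{q^a,M,q^b}$. Since $\BR(T\otimes P_M)\le(q+1)^N\cdot2M$, we arrive at the following bound.

\begin{theorem}\label{th:second}
For integers $q\ge2$ and $a,b\ge1$, and $M=\binom{a+b}{a}$,
\[
\BR\bigl(M\cdot\braket{q^a,M,q^b}\bigr)\le2M(q+1)^{a+b}.
\]
\end{theorem}

\section{The full extraction}\label{sec:full}
By symmetry, the bound of Theorem~\ref{th:second} also holds for $M\cdot\braket{q^a,q^b,M}$ and for
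$M\cdot\braket{M,q^b,q^a}$. Taking the tensor product of these two and writing $m=q^aM$, we get
\[
\BR\bigl(M^2\cdot\braket{m,q^{2b},m}\bigr)\le M^2\cdot4(q+1)^{2(a+b)}.
\]
Proposition~\ref{prop:cancel} with $c=M^2$ now gives the inequality from which all our bounds follow.

\begin{theorem}\label{th:full}
Let $q\ge2$ and $a,b\ge1$ be integers, and let $m=\binom{a+b}{a}q^a$. If $k\ge0$ and $m^k\le q^{2b}$, then
\[
m^{\omega(k)}\le4(q+1)^{2(a+b)}.
\]
\end{theorem}

\subsection{The dual exponent}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $q=2$ and $a=2b$. Then $m$ is the term $i=2b$ of the sum
$\sum_{i=0}^{3b}\binom{3b}{i}2^i=27^b$. The ratio of term $i+1$ to term $i$ is $2(3b-i)/(i+1)$, which
exceeds $1$ exactly when $i<2b$. So $m$ is the largest of the $3b+1$ terms, and
\[
\frac{27^b}{3b+1}\le m\le27^b .
\]
For $0\le k\le\log_{27}4$, the upper bound gives $m^k\le4^b=q^{2b}$. Theorem~\ref{th:full} and the lower
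bound then give
\[
\omega(k)\le\frac{2b\ln27+\ln4}{b\ln27-\ln(3b+1)} .
\]
Letting $b\to\infty$ yields $\omega(k)\le2$.
\end{proof}

\subsection{Other values of $k$}\label{sub:other}
Let $\beta\in(0,1)$ be rational and put $H=-\beta\ln\beta-(1-\beta)\ln(1-\beta)$. Apply
Theorem~\ref{th:full} with $b=\beta N$ and $a=N-b$, where $N\to\infty$ through multiples of the
denominator of $\beta$. The usual estimate $e^{NH}/(N+1)\le\binom Na\le e^{NH}$ gives
\begin{equation}\label{eq:curve}
\omega\!\left(\frac{2\beta\ln q}{H+(1-\beta)\ln q}\right)\le\frac{2\ln(q+1)}{H+(1-\beta)\ln q}.
\end{equation}
Here are six instances of \eqref{eq:curve}, with $k$ rounded down and the bound rounded up.
\[
\begin{array}{c|cccccc}
(q,\beta)&(2,1/3)&(2,1/2)&(4,1/2)&(4,2/3)&(9,3/4)&(12,5/6)\\ \hline
k&0.420&0.666&1&1.682&2.964&4.789\\
\text{bound on }\omega(k)&2&2.114&2.322&2.930&4.143&5.933
\end{array}
\]
The function $\omega$ is convex \cite{LR83}, so we may interpolate linearly between these points. Beyond
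the last one we use $\omega(k+\delta)\le\omega(k)+\delta$, which follows by cutting the matrices into
blocks. Table~\ref{tab} compares the result with every entry of \cite[Table~3]{LGU18} that has
$k\ge0.45$. The other entries have $k\le0.40$ and are covered by Theorem~\ref{th:main}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
$k$&\cite{LGU18}&here&$k$&\cite{LGU18}&here&$k$&\cite{LGU18}&here\\
\hline
0.45  &2.024801&2.014&0.80&2.222256&2.198&1.40&2.708400&2.679\\
0.50  &2.044183&2.038&0.85&2.258317&2.229&1.50&2.796537&2.768\\
0.5286&2.057085&2.051&0.90&2.295544&2.260&1.75&3.021591&2.995\\
0.55  &2.067488&2.061&0.95&2.333789&2.291&2.00&3.251640&3.231\\
0.60  &2.093981&2.084&1.00&2.372927&2.322&2.50&3.721503&3.704\\
0.65  &2.123097&2.107&1.10&2.453481&2.412&3.00&4.199712&4.179\\
0.70  &2.154399&2.136&1.20&2.536550&2.501&4.00&5.171210&5.160\\
0.75  &2.187543&2.167&1.30&2.621644&2.590&5.00&6.157233&6.144\\
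\hline
\end{tabular}
\caption{Upper bounds on $\omega(k)$ from \cite{LGU18} and from the six instances of
\eqref{eq:curve}. The bounds of \cite{Uzn26,ABZ26} are stronger than both.}\label{tab}
\end{table}

\end{document}
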